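# Chirped chiral solitons in nonlinear Schrödinger equation with third order dispersion, self-steepening and self-frequency shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chirped solitons of the nonlinear Schrödinger equation with self-steepening and self-frequency shift were obtained by dropping third order dispersion. We restore this term and ask which of them survive. The answer depends on the sign of $(3a_4+2a_5)(a_4-2a_5)$, where $a_4$ and $a_5$ are the self-steepening and self-frequency shift coefficients. When it is negative, all the solitons, bright or dark, are chiral. We prove that each of them continues to an exact single-hump soliton of the full equation for an infinite sequence of widths. The third order dispersion may have any nonzero value, and no relation among the coefficients is imposed. When the sign is positive, and $a_5/a_4$ avoids a discrete set, none survives at large width. Outside the same set, the allowed widths in the first case obey a selection rule with an explicit logarithmic correction.

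---

The nonlinear Schrödinger equation (NLSE),
$$i\psi_x+a_1\psi_{tt}+a_2|\psi|^2\psi=0,$$
balances group velocity dispersion against the Kerr effect in an optical fiber. For subpicosecond pulses it is replaced by the equation of Kodama and Hasegawa [1],
$$i\psi_x+a_1\psi_{tt}+a_2|\psi|^2\psi+i\left[a_3\psi_{ttt}+a_4(|\psi|^2\psi)_t+a_5\psi(|\psi|^2)_t\right]=0.\tag{1}$$
The real coefficients $a_3,a_4,a_5$ measure third order dispersion, self-steepening and self-frequency shift. Equation (1) is integrable only for special coefficients, such as those of Hirota [2] and of Sasa and Satsuma [3].

Vyas, Patel, Panigrahi, Kumar and Greiner [4] set $a_3=0$ and found solitons with an intensity dependent chirp, some of which can travel in one direction only. These solutions were later extended to further nonlinearities [5], and the bright ones were studied variationally [6]. For $a_3\ne0$, the closed form solitons that exist on an open set of coefficients have a linear phase [7]. The chirped ones known to us require relations among the coefficients [3,8].

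The obstacle is that third order dispersion puts a soliton in resonance with linear waves, so that it generally acquires an oscillating tail [9]. When $a_4=a_5=0$, the known tail-free pulses have several humps [10]. Alfimov, Medvedeva and Pelinovsky [11] proposed that such tails can cancel when the profile has two complex singularities at the same height. Baldomá, Guardia and Pelinovsky [12] proved this for one real fourth order equation, by showing that a Stokes constant is nonzero.

Here we remove the assumption $a_3=0$ from the soliton results of Ref. [4]. We obtain exact chirped chiral solitons of (1) on an open set of all five coefficients, and show that the condition defining this set is generically sharp. We borrow the idea of an auxiliary solution from Ref. [12], and we use complex matching and the analytic dependence of Stokes constants on parameters as in Refs. [12,13]. The existence proof, however, needs no information about a Stokes constant. It treats the tail amplitude as a bounded analytic function of the pulse width.

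Assume $a_4\neq0$, and put $k_0=a_2/a_4$ and $b=a_1-3a_3k_0$. We also assume $b\ne0$. The substitution
$$\psi=|b\alpha/a_4|^{1/2}e^{i(k_0t+\kappa x)}W(\xi),\qquad \xi=\alpha(t-ux),\tag{2}$$
turns (1) into
$$i\varepsilon W'''+W''+i(\rho-c)W'+(im\rho'-\omega_\varepsilon)W=0,\qquad \rho=s|W|^2.\tag{3}$$
Here
$$\varepsilon=\frac{a_3\alpha}{b},\qquad m=1+\frac{a_5}{a_4},\qquad c=\frac{u-u_0}{b\alpha},\qquad \omega_\varepsilon=\frac{\kappa+a_1k_0^2-a_3k_0^3}{b\alpha^2},$$
with $s=\operatorname{sgn}(a_4b\alpha)$ and $u_0=2a_1k_0-3a_3k_0^2$. We choose the sign of $\alpha$ so that $\varepsilon>0$. For fixed coefficients, $1/\varepsilon$ is proportional to the pulse width. Define
$$\mu=\frac{1+2m}{4},\qquad \gamma=\frac{(1+2m)(3-2m)}{3}=\frac{(3a_4+2a_5)(a_4-2a_5)}{3a_4^2},\tag{4}$$
and suppose throughout that $\gamma\ne0$.

Equation (3) has two first integrals, $J$ and $H$. With $j=s\operatorname{Im}\bar WW'$, $j_1=s\operatorname{Im}\bar W'W''$ and $q=s|W'|^2$, put
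$$\begin{aligned}
J&=j-\tfrac c2\rho+\mu\rho^2+\tfrac\varepsilon2(\rho''-3q),\\
K&=\tfrac\varepsilon2 s|W''|^2+\tfrac12(\rho-c)q+\tfrac m4\rho'^2+\omega_\varepsilon j,\\
H&=\tfrac12q-\tfrac12\omega_\varepsilon\rho-\varepsilon j_1+m\left[J\rho+\tfrac c4\rho^2-\tfrac\mu3\rho^3-\tfrac\varepsilon4\rho'^2+\tfrac{3\varepsilon}{4\mu}K\right].
\end{aligned}\tag{5}$$
Multiplying (3) by $s\bar W$ and by $s\bar W''$, and taking imaginary parts, gives $J'=0$ and $K'=2\mu q\rho'$. Multiplying by $s\bar W'$ and taking the real part gives $(\frac12q-\frac12\omega_\varepsilon\rho-\varepsilon j_1)'=-mj\rho'$. Eliminating $j$ by means of $J$ then gives $H'=0$.

At $\varepsilon=0$ write $\omega$ for $\omega_\varepsilon$. The identity $\rho'^2=4\rho q-4j^2$ becomes
$$\rho'^2=-4J^2+(8H-4cJ)\rho+[4\omega-c^2+(2-4m)J]\rho^2+c\rho^3-\tfrac\gamma4\rho^4 .\tag{6}$$
(The coefficient $\theta_4$ of Ref. [4] is $3\gamma a_4^2/16$. The factor printed there as $4a_4-1$ should read $a_4-2a_5$.) Exponentially localized solitons $W_0$ come from a double root $\rho_\infty$ of (6). With $\alpha$ chosen to make the decay rate one, they are
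$$\rho_0=\rho_\infty+\frac a{p(\xi)},\qquad p=\cosh\xi+\beta,\qquad (\arg W_0)'=\frac c2+\frac J{\rho_0}-\mu\rho_0,\tag{7}$$
where $\beta>-1$, $\gamma a^2=4(1-\beta^2)$ and $c-\gamma\rho_\infty=-2\beta/a$. These are the bright ($sa>0$) and dark ($sa<0$) solitons of Ref. [4]. We fix the phase so that $W_0(-\xi)=\overline{W_0(\xi)}$.

For $\gamma>0$ we have $|\beta|<1$, and $\beta$ can have either sign. For $\gamma<0$ we have $\beta=\cosh\xi_0$ with $\xi_0>0$. There is then a bright soliton on zero background for every $\xi_0$, and a dark one whenever $|\beta+a/\rho_\infty|\le1$. All of them are chiral: if $I_\infty$ is the background value of $|\psi|^2$, then $\beta>0$ gives
$$a_4(u-u_0-\gamma a_4I_\infty)\ \begin{cases}<0&\text{(bright)},\\>0&\text{(dark)}.\end{cases}\tag{8}$$

Let $k$ be the wave number of the background of $W_0$, with $k=0$ if $\rho_\infty=0$. Put $\omega_\varepsilon=\omega+\varepsilon k^3$, so that the background solves (3) for every $\varepsilon$. We say that $W_0$ *survives* at $\varepsilon$ if (3), with the same $c$ and $s$, has a solution with the following properties. Up to a phase, $(W,W',W'')$ approaches the background exponentially at both ends. The function $\rho$ has exactly one critical point, and $\rho-\rho_\infty$ has the sign of $a$. We prove three statements.

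**(A)** *If $\gamma<0$, every soliton $W_0$ survives at a sequence $\varepsilon_n\to0$ with $\varepsilon_{n+1}/\varepsilon_n\to1$. After a shift and a phase rotation, the surviving solutions satisfy $\sup|\rho-\rho_0|=O(\varepsilon_n)$ and converge to $W_0$ in $C^2$ on bounded intervals. In particular they are chirped, and they obey (8).*

The other two statements hold for all $m$ outside a set $\mathcal E$ whose only possible finite accumulation points are $-\frac12$ and $\frac32$.

**(B)** *If $\gamma>0$ and $m\notin\mathcal E$, then $W_0$ does not survive at any sufficiently small $\varepsilon$. The threshold is uniform on compact families of solitons with zero background, and on compact families with nonzero background.*

**(C)** *If $\gamma<0$ and $m\notin\mathcal E$, the small $\varepsilon$ at which $W_0$ survives are exactly the zeros of a continuous function of the form*
$$\sin\left(\frac{\xi_0}{\varepsilon}-\frac{a\,(27+16m-24m^2)}{4(3-2m)\sinh\xi_0}\,\ln\varepsilon-\phi\right)+o(1),\tag{9}$$
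*where the constant $\phi$ depends on $W_0$.*

We begin by reducing (3) to two first order equations. Treat $V=\bar W$ as an independent unknown, so that $\rho=sWV$ and $\xi$ may be complex. Let $X=(W,V,W',V')$, and write the equations at $\varepsilon=0$ as $X'=F(X)$. Put $P_+=W''-F_3$, $P_-=V''-F_4$ and $\sigma=\operatorname{diag}(1,-1)$. Then (3) reads
$$X'=F(X)+(0,0,P_+,P_-),\qquad \varepsilon P'=i\sigma P-\varepsilon Q(X,P),\tag{10}$$
where $Q_+=\nabla F_3\cdot X'+ik^3W$ and $Q_-=\nabla F_4\cdot X'-ik^3V$ are polynomials.

This system is invariant under the phase rotations generated by $G=\operatorname{diag}(i,-i,i,-i)$. It is also invariant under reversal, $(W,V)(\xi)\to(V,W)(-\xi)$, and conjugation, $(W,V)(\xi)\to(\bar V,\bar W)(\bar\xi)$. It is homogeneous if $W,V$ have weight $\frac12$, the quantities $d/d\xi,c,k$ have weight $1$, $\omega$ has weight $2$, and $\varepsilon$ has weight $-1$. The integrals $J,H$ have weights $2,3$.

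The poles of $\rho_0$ are simple, and their residues $r$ satisfy $\gamma r^2=-4$. To obtain equations that stay regular at the poles, we introduce a new time $\tau$ and a phase $\theta$, and write
$$X=e^{\theta G}\Lambda(\tau)\hat X,\qquad P_\pm=e^{\pm i\theta}E_\pm p^{-2}\hat P_\pm,\qquad \hat\varepsilon=\varepsilon/p.\tag{11}$$
Here $p=p(\tau)$, $\Lambda=\operatorname{diag}(E_+,E_-,E_+/p,E_-/p)$, and
$$E_\pm=p^{-1/2}\exp\left[\pm i\int_0^\tau(k_1-\mu a/p)\,d\tau\right]$$
with $k_1$ real. By homogeneity, $F,Q,J,H$ keep their form in the hatted variables, with $c,k,\omega,\varepsilon$ replaced by $pc,pk,p^2\omega,\hat\varepsilon$. A dot will denote $d/d\tau$.

By (7), the logarithmic derivative of $W_0$ is $2\pi i$-periodic. At each pole it has the same residue, $-\frac12-i\mu r$, as that of $E_+$. Elsewhere $W_0$ is regular, since it solves a linear equation with coefficients built from $\rho_0$ and $\rho_0'$. Hence $W_0/E_+$ is entire, and it is multiplied by a constant when $\tau$ increases by $2\pi i$. This constant is real by symmetry, and we choose $k_1$ to make it $\pm1$. Then $\hat X_0=\Lambda^{-1}X_0$ is entire and $4\pi i$-periodic.

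Let $T(\tau)$ be the $4\times2$ matrix with columns $\hat F(\hat X_0)$ and $G\hat X_0$. Let $B(\tau)$ be the $2\times4$ Jacobian of $(\hat J,\hat H)$ at $\hat X_0$, with $\hat\varepsilon=0$. Then $BT=0$. The upper $2\times2$ minor of $T$ and the right $2\times2$ minor of $B$ are nonzero constant multiples of $p^2\dot\rho_0=-a\sinh\tau$. Both matrices also have rank two at the zeros of $\sinh\tau$. Indeed $p\neq0$ there, and before scaling the columns of $T$ solve the variational equation, while the rows of $B$ solve its adjoint.

Let $N_0$ be the right inverse of $B$ whose upper two rows vanish. It has at most simple poles, at $i\pi\mathbb Z$, and the columns of its residues lie in $\ker B=\operatorname{range}T$. We can therefore choose constant matrices $C_l$ so that
$$N=N_0+p\,T\sum_{l=0}^3C_l\coth\frac{\tau-i\pi l}{4}$$
is entire. We average $N$ over reversal and conjugation. Then $BN=1$, the matrix $(T,N)$ is invertible everywhere, and $N=N_0$ at the zeros of $p$. Setting $\hat X=\hat X_0(\tau)+N(\tau)\eta$ in (11) gives local coordinates $(\tau,\theta,\eta,\hat P)$.

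Fix $J$ and $H$ at their background values, which are polynomials in $\varepsilon=p\hat\varepsilon$. Since $BN=1$, the implicit function theorem gives $\eta$ as a holomorphic function of $(\tau,\hat\varepsilon,\hat P)$, with $\eta=O(\hat\varepsilon)$.

The first equation in (10) is now a linear system for $(\tau',p\theta',p\eta')$. Its matrix is $(T,N)+O(\eta)$, and its right side is $\hat F+(0,0,\hat P_+,\hat P_-)$. Its coefficients are regular because $p\Lambda^{-1}\dot\Lambda$ is entire. So $\tau'-1$ and $p\theta'$ are holomorphic and $O(|\hat\varepsilon|+|\hat P|)$. The second equation becomes
$$\tau'\varepsilon\frac{d\hat P_\pm}{d\tau}=\pm i\hat P_\pm-\hat\varepsilon\left[\hat Q_\pm+\left(\pm ip\theta'+\tau'(p\dot E_\pm/E_\pm-2\dot p)\right)\hat P_\pm\right].\tag{12}$$

Finally put $\hat P=\hat\varepsilon v(\tau)+(1+\hat\varepsilon N_1(\tau))w$. The vector $v$ is the unique one that removes the term linear in $\hat\varepsilon$. The matrix $N_1$ is the unique off-diagonal one that removes the off-diagonal terms of order $\hat\varepsilon w$. No singular terms arise, because $\varepsilon\,d\hat\varepsilon/d\tau=-\dot p\,\hat\varepsilon^2$. We obtain
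$$\begin{gathered}\varepsilon\dot w=i\sigma w+h(\tau,\hat\varepsilon,w),\qquad h=O(|\hat\varepsilon|^2+|w|^2),\\ \partial_wh=\hat\varepsilon\operatorname{diag}(M_+(\tau),M_-(\tau))+O(|\hat\varepsilon|^2+|w|).\end{gathered}\tag{13}$$
For any fixed $L$, the function $h$ is holomorphic, bounded and $4\pi i$-periodic on a neighborhood of the strip $|\operatorname{Re}\tau|\le L$, for small $\hat\varepsilon$ and $w$. We take $L$ large.

Let $\varsigma$ exchange $w_+$ and $w_-$. For real $\varepsilon$, reversal and conjugation act by $w\to\varsigma w(-\tau)$ and $w\to\varsigma\overline{w(\bar\tau)}$. We call a solution *real* if it is fixed by conjugation. On the real axis, real solutions of (13) give solutions of (3).

All the solutions we need come from one construction, in which $z=1/\varepsilon$ may be complex. Let $\operatorname{Re}z>0$ and $\vartheta=\operatorname{Re}z/|z|$. Consider a curve $\tau=f(y)+iy$, $y\in\mathbb R$, in the strip, where $f$ has Lipschitz constant $\ell\le1$. Let $d$ be its distance from the poles. Call the curve *admissible* if
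$$\ell\,|\operatorname{Im}z|\le\tfrac12\operatorname{Re}z,\qquad d\operatorname{Re}z\ge D,$$
where $D$ is a large constant. Small bounded solutions of (13) on such a curve are the solutions of
$$w_\pm(\tau)=z\int_{\mp i\infty}^{\tau}e^{\pm iz(\tau-\tilde\tau)}\,h_\pm\big(\tilde\tau,\hat\varepsilon(\tilde\tau),w(\tilde\tau)\big)\,d\tilde\tau .\tag{14}$$

The exponential in (14) is at most $e^{-|y-\tilde y|\operatorname{Re}z/2}$ in modulus. In the strip, $|p|$ is comparable to the distance from the poles. Hence
$$|\hat\varepsilon|\le C\vartheta/D,\qquad |\hat\varepsilon(\tilde\tau)|\le C|\hat\varepsilon(\tau)|\,(1+|y-\tilde y|\operatorname{Re}z).$$
The integral operator thus has norm at most $C/\vartheta$, both in the supremum norm and in the norm $\sup|w/\hat\varepsilon^2|$. On the ball $|w|\le\delta\vartheta$, the right side of (14) has Lipschitz constant $C(D^{-1}+\delta)$ in both norms. For $\delta$ small and $D$ large, there is therefore exactly one solution in this ball, and
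$$|w|\le C|\hat\varepsilon|^2/\vartheta\le\delta\vartheta/2 .\tag{15}$$
This solution extends to a thin tube around the curve without leaving the ball. By uniqueness, deforming the curve through admissible curves continues the solution analytically.

Now take $\varepsilon$ real and small. Let $\tau_*=\xi_*+iy_*$ be the following pole nearest to the real axis:
$$\tau_*=i\arccos(-\beta)\quad(\gamma>0),\qquad \tau_*=-\xi_0+i\pi\quad(\gamma<0).$$
In the second case $\xi_0+i\pi$ is another pole at the same height. Let $\varpi(y)$ be the distance from $y$ to the set $\pm y_*+2\pi\mathbb Z$. The region
$$\mathcal D^u:\quad -L\le\operatorname{Re}\tau\le\xi_*+\varpi(\operatorname{Im}\tau)-2D\varepsilon$$
is the union of a convex family of admissible curves. It therefore carries a holomorphic solution $w^u=O(\hat\varepsilon^2)$.

We also need a comparison solution $\tilde w$. For $\gamma>0$ we put $\tilde w(\tau)=\varsigma w^u(-\tau)$. For $\gamma<0$ we take the solution constructed in the same way on
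$$\mathcal D^a:\quad|\operatorname{Re}\tau|\le\xi_0+\varpi(\operatorname{Im}\tau)-2D\varepsilon .$$
By uniqueness on vertical lines, $w^u$ and $\tilde w$ are real. For $\gamma<0$, uniqueness on the imaginary axis shows that $\tilde w$ is also fixed by reversal. In that case $\tilde w_-(0)$ is a real number.

The solution $w^u$ represents the unstable manifold of the background. To see this, use the variables $Y=(\rho,W'/W,V'/V,P_+/W,P_-/V)$. They obey a polynomial system
$$\operatorname{diag}(1,1,1,\varepsilon,\varepsilon)\,Y'=\mathcal V(Y,\varepsilon),$$
whose last two right sides are $\pm iP_\pm/(W\text{ or }V)+O(\varepsilon)$. The limit of $W_0$ at $-\infty$ is an equilibrium that persists for small $\varepsilon$. At $\varepsilon=0$ its slow eigenvalues are $1,0,-1$ if $\rho_\infty\ne0$, and $1,-1,-1$ if $\rho_\infty=0$. The first continues to a real eigenvalue $\lambda=1+O(\varepsilon)$.

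Seek $Y=\sum_{n\ge0}Y_ne^{n\lambda\xi}$, where $Y_1$ is the eigenvector with first component $2a$. Let $A$ be the Jacobian of $\mathcal V$ at the equilibrium. For $n\ge2$, the matrices $n\lambda\operatorname{diag}(1,1,1,\varepsilon,\varepsilon)-A$ have uniformly bounded inverses. This holds because the lower left block is $O(\varepsilon)$, the slow block is nonresonant, and $|\varepsilon n\lambda\mp i|\ge1$. For large $L$, contraction in the norm $\sum|Y_n|(2e^{-L})^n$ gives the solution. In this norm the last two equations make its fast components $O(\varepsilon)$. The first three then show that its slow components differ by $O(\varepsilon)$ from those of $W_0$.

In our periodic coordinates this solution is therefore a graph $w=O(\varepsilon)$ over the whole line $\operatorname{Re}\tau=-L$. By uniqueness it is $w^u$. Moreover, the background has no other unstable direction, apart from phase rotation. Indeed, by reversibility the spectrum of the linearization of (3) is symmetric about the imaginary axis, so the remaining eigenvalues lie on that axis or to its left. Any solution that approaches the background exponentially at $-\infty$, with $\rho-\rho_\infty$ of the sign of $a$, is thus this one, up to a shift and a phase.

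Next we estimate $\Delta=w^u-\tilde w$. By (13) and (15),
$$\dot\Delta=\left[\frac{i\sigma}{\varepsilon}+\frac{\operatorname{diag}(M_+,M_-)}{p}+O\!\left(\frac{\varepsilon}{|p|^2}\right)\right]\Delta.\tag{16}$$
Put
$$g(\tau)=\exp\left(-\frac{i\tau}{\varepsilon}+\int_0^\tau \frac{M_-}{p}\,d\tau\right),\qquad \tau_1=\tau_*-iD_1\varepsilon,$$
with $D_1>2D$ large. On the vertical segment from $\tau_1$ to $\bar\tau_1$, the integral of the last term in brackets is $O(1/D_1)$. Also $|g|$ increases with $y=\operatorname{Im}\tau$.

Use the weight $\chi(y)=|g(\xi_*+i|y|)/g(\tau_1)|$ and the norm $\|\Delta\|=\sup|\Delta_-|/\chi$. Since $\Delta$ is real, this norm controls $\Delta_+$ as well. For $\tilde\tau$ above $\tau$ we have $|g(\tau)/g(\tilde\tau)|\,\chi(\tilde y)\le\chi(y)$. Integrating the equation for $\Delta_-/g$ downward from $\tau_1$ gives
$$\|\Delta\|\le|\Delta_-(\tau_1)|+C\|\Delta\|/D_1 .$$
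Consequently
$$\frac{\Delta_-(\xi_*)}{g(\xi_*)}=\frac{\Delta_-(\tau_1)}{g(\tau_1)}\left[1+O(D_1^{-1})\right],\qquad|\Delta_+(\tau_1)|\le2|\Delta_-(\tau_1)| .\tag{17}$$

In particular $\Delta(\xi_*)$ is exponentially small. On the real axis $|\Delta_+|=|\Delta_-|$, and $|g|$ is bounded above and below. Equation (16) remains valid there as long as $|\Delta|\le\varepsilon^2$. So $w^u$ continues past $\tau=0$, and
$$\Delta_-(0)=\frac{\Delta_-(\xi_*)}{g(\xi_*)}\,[1+O(\varepsilon)].\tag{18}$$

Define the splitting $S(\varepsilon)=\operatorname{Im}w^u_-(0)$. It is continuous in $\varepsilon$, and
$$S=\operatorname{Im}\Delta_-(0)\quad(\gamma<0),\qquad 2iS=\Delta_-(0)\quad(\gamma>0).$$
We claim that $W_0$ survives exactly when $S=0$.

If $S=0$, then $w^u(0)=\varsigma w^u(0)$. The unstable orbit is then fixed by reversal, and so returns to the background. The series for $Y$ shows that $\rho$ is monotone and $O(\varepsilon)$-close to $\rho_0$ in the tails. In between, $\tau'-1$, $\theta'$, $\eta$ and $P$ are $O(\varepsilon)$, so the solution is $O(\varepsilon)$-close to $W_0$ in $C^2$. The critical point of $\rho_0$ is nondegenerate, so $\rho$ has exactly one.

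Conversely, the orbit of a surviving soliton contains the real graphs of both $w^u(\tau)$ and $\varsigma w^u(-\tau)$. Each graph contains a critical point of $\rho$ near $\tau=0$. These two points must coincide. The two solutions of (13) are then equal, and $S=0$.

We can now prove (A). Let $\gamma<0$, and let $z$ range over the region $\operatorname{Re}z>D_2|z|^{1/2}$. Consider the two curves
$$f(y)=\xi_*\mp\ell\operatorname{dist}(y,2\pi\mathbb Z),\qquad \ell=\vartheta\min(1/4,\ \xi_0/\pi).$$
Both contain the real point $\xi_*$, and they pass on opposite sides of $\tau_*$. Their distance from the poles is at least $\vartheta/C$. So $d\operatorname{Re}z\ge D_2^2/C$, and both are admissible if $D_2$ is large.

Let $\Phi(z)$ be the value of $w_-(\xi_*)$ on the left curve minus its value on the right curve. By (15), $\Phi$ is bounded. It is holomorphic, because the curves can be held fixed while $z$ varies slightly. For large real $z$ the curves lie in $\mathcal D^u$ and $\mathcal D^a$, so that $\Phi(z)=\Delta_-(\xi_*)$. Then (18) reads
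$$\Delta_-(0)=C_1\,\Phi(z)\,e^{-i\xi_0z}\,[1+O(1/z)],\qquad C_1\ne0 .\tag{19}$$
If $\Phi\equiv0$, then $S\equiv0$ and we are done. Otherwise we show that the phase of $\Phi$ varies too slowly to cancel the factor $e^{-i\xi_0z}$.

The map $z=Z+2D_2\sqrt Z$ sends the half-plane $\operatorname{Re}Z>4D_2^2$ into our region, and $z/Z\to1$ at infinity. After a real shift of $Z$, we may thus regard $\Phi$ as a bounded holomorphic function on $\operatorname{Re}Z>0$. By the canonical factorization theorem [14], it is the product of a constant and three factors. The first is $e^{-\kappa_1Z}$ with $\kappa_1\ge0$. The second is a Blaschke product over the zeros $Z_n$. The third has logarithmic derivative $\int(Z-iy)^{-2}d\mathsf m(y)$ for a positive measure $\mathsf m$. Moreover,
$$\sum_n\frac{\operatorname{Re}Z_n}{1+|Z_n|^2}+\int\frac{d\mathsf m(y)}{1+y^2}<\infty .$$

Take a subinterval of $[R/2,2R]$ that contains no zero. The first factor does not change the argument of $\Phi$ along it. The $n$th Blaschke factor changes it by at most $CR\operatorname{Re}Z_n/(R^2+|Z_n|^2)$. If $Z_n$ is within $R/4$ of the interval, this follows from the trivial bound $2\pi$. Otherwise it follows by integrating the logarithmic derivative $2\operatorname{Re}Z_n/[(Z-Z_n)(Z+\bar Z_n)]$. The total change of $\arg\Phi$ is therefore at most
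$$CR\left[\sum_n\frac{\operatorname{Re}Z_n}{R^2+|Z_n|^2}+\int\frac{d\mathsf m(y)}{R^2+y^2}\right]=o(R),\tag{20}$$
by dominated convergence.

Fix $0<\delta_1<1$, and suppose $S\ne0$ for $R\le z\le(1+\delta_1)R$. Then $\Delta_-(0)$ stays in the upper or the lower half-plane. By (19), $\Phi$ has no zero on this interval, and its argument changes by $\xi_0\delta_1R+O(1)$. For large $R$ this contradicts (20). So every such interval with $R$ large contains a zero of $S$. Since $\delta_1$ is arbitrary, (A) follows.

For (B) and (C) we need the size of $\Delta$. Put $\tau=\tau_*+\varepsilon\zeta$ and let $\varepsilon\to0$. Equation (13) tends to the inner equation
$$\frac{dw}{d\zeta}=i\sigma w+h\!\left(\tau_*,\frac1{\dot p(\tau_*)\zeta},w\right).\tag{21}$$
The construction (14), with $z=1$ and bounded $f$, applies to it. It gives a solution $w^l$ on $\operatorname{Re}\zeta\le|\operatorname{Im}\zeta|-2D$ and a solution $w^r$ on the mirror image of this region. Both are $O(\zeta^{-2})$. By (15), Montel's theorem and uniqueness, $w^u\to w^l$ and $\tilde w\to w^r$ locally uniformly inside these regions.

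Let $\nu=M_-(\tau_*)/\dot p(\tau_*)$. Then
$$g(\tau_1)=C_2\,e^{-i\tau_*/\varepsilon}e^{-D_1}(D_1\varepsilon)^\nu[1+o(1)],\qquad C_2\neq0.$$
By (17) and (18), every limit point of $\varepsilon^\nu e^{-i\tau_*/\varepsilon}\Delta_-(0)$ equals
$$C_2^{-1}e^{D_1}D_1^{-\nu}\,(w_-^l-w_-^r)(-iD_1)\,\left[1+O(D_1^{-1})\right].$$
Since $D_1$ is arbitrarily large, there is only one limit point, and
$$\Delta_-(0)=\varepsilon^{-\nu}e^{i\tau_*/\varepsilon}\,[\Theta+o(1)].\tag{22}$$
If $\Theta=0$, then $w^l_-=w^r_-$ at $-iD_1$, and (17) gives $w^l_+=w^r_+$ there too. So $\Theta\ne0$ unless $w^l\equiv w^r$ in the lower sector where their domains overlap. Every step is uniform on the compact families named in (B), and the limit can be taken along convergent sequences of solitons.

At $\tau_*$ the scaled quantities $pc,pk,p^2\omega,p^2J,p^3H$ vanish, and $N=N_0$. Up to constant rescalings of $w_\pm$, equation (21) is therefore our reduction applied to the problem
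$$\varepsilon=1,\quad c=\omega=k=J=H=0,\quad \rho_0=r/\zeta,\quad W_0\propto\zeta^{-1/2-i\mu r},\quad V_0\propto\zeta^{-1/2+i\mu r},$$
where $r=a/\sinh\tau_*$. In this problem $\rho=r/\zeta$ exactly, $\hat P_+=\zeta^2P_+/W$ and $\hat P_-=\zeta^2P_-/V$.

The inner equation thus depends only on $(m,r)$. It is holomorphic on the complex curve $\gamma(m)r^2=-4$. This curve is connected, being a double cover of the $m$-plane branched around $-\frac12$ and $\frac32$. The points where $w^l\equiv w^r$ in the lower sector are locally the zeros of the holomorphic function $(w^l-w^r)(-iD_1)$. They form either a discrete set or the whole curve.

To exclude the second possibility, take $(m,r)=(0,2i)$. Then $W_0$ is constant and $H=q/2-j_1$. When $P_+=0$ we have $W''=-i\rho W'$, so $H$ is divisible by $W'$. The solution of the constraints then has $W'=0$, and $Q_+=0$. Hence $w_+=0$ is invariant, and both $w^l$ and $w^r$ lie in this subspace.

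Their difference solves a scalar equation with coefficient $-i+O(1/\zeta)$. Its nonzero solutions grow exponentially as $\zeta\to+i\infty$, so $w^l=w^r$ in the upper sector. If they also agreed in the lower sector, they would define a single holomorphic function near $\zeta=\infty$.

On this subspace $J=0$ reads $\rho''+i\rho'+\rho^2/2=0$. Write $\rho=-2\varrho$ and $\rho'=2i\varphi(\varrho)$. We would obtain a convergent series $\varphi=\varrho^2+\varphi_3\varrho^3+\cdots$ solving $\varphi=\varrho^2+\varphi\,d\varphi/d\varrho$. But its coefficients satisfy $\varphi_2=1$ and
$$\varphi_n=\frac{n+1}{2}\sum_{l=2}^{n-1}\varphi_l\varphi_{n+1-l}\ \ge\ \frac{n+1}{2}\,\varphi_{n-1}\qquad(n\ge3),$$
so the series diverges. The set in question is therefore discrete.

Let $\mathcal E$ consist of the real $m$ that lie under its points. For $m\notin\mathcal E$ we have $\Theta\ne0$. When $\gamma>0$, equation (22) then gives $S\ne0$ for small $\varepsilon$, which is (B). The argument also proves (B) in the explicit case $a_5=-a_4$, $a<0$, where $(m,r)=(0,2i)$.

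It remains to compute $\nu$ from the inner problem. To leading order in $\rho$,
$$\rho'^2=-\tfrac\gamma4\rho^4,\qquad q=\tfrac23m\mu\rho^3,\qquad K=\tfrac13m\mu^2\rho^4,\qquad j_1=-2K.$$
Inserting these in the correction terms of $J=H=0$ gives
$$j=-\mu\rho^2+\tfrac13\mu(3+m)\rho^3+\cdots,\qquad q=\tfrac23m\mu\rho^3-\tfrac56m(1+m)\mu\rho^4+\cdots .$$
The identity $\rho'^2=4\rho q-4j^2$ then yields
$$\zeta'=1-\frac{m_1r}{\zeta}+O(\zeta^{-2}),\qquad m_1=\frac{3+2m-3m^2}{3-2m}.$$

Since $\partial F_4/\partial V'=i(1+m)\rho$, equation (12) takes the form
$$\zeta'\frac{d\hat P_-}{d\zeta}=\left[-i-i(1+m)\rho+\frac{2\zeta'}{\zeta}-\frac{V'}{V}\right]\hat P_-+\cdots .$$
We linearize at $\hat P=O(1/\zeta)$. Because $\eta=O(1/\zeta)$, the omitted terms and the dependence of $\zeta'$ on $\hat P$ contribute only $O(\zeta^{-2})$ to the diagonal entry. The coefficient of $1/\zeta$ in that entry is
$$\nu=\tfrac52-ir(1+m+\mu+m_1)=\frac52-ir\,\frac{27+16m-24m^2}{4(3-2m)} .\tag{23}$$
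For $\gamma<0$ the residue $r=a/\sinh\xi_0$ is real. Taking the imaginary part of (22) shows that $S$ equals $-|\Theta|\,\varepsilon^{-5/2}e^{-\pi/\varepsilon}$ times the expression (9), with $\phi=\arg\Theta$. This proves (C).

To conclude, take any coefficients with $a_3\ne0$, $a_1a_4\ne3a_2a_3$ and $(3a_4+2a_5)(a_4-2a_5)<0$. Then the full equation (1) has exact chirped bright and dark solitons, with a continuum of shapes and infinitely many widths for each shape. Their direction of travel is fixed by the sign of the self-steepening coefficient through (8), whatever the sign of $a_3$. When the product is positive, chirality is no longer forced, and for generic $a_5/a_4$ the wide solitons of the family (7) are destroyed. We have not located the set $\mathcal E$, but it plays no role in (A). Kinks, multi-hump pulses, the borderline case $\gamma=0$ and the stability of the new solitons are not treated here.

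---

[1] Y. Kodama and A. Hasegawa, IEEE J. Quantum Electron. **23**, 510 (1987).

[2] R. Hirota, J. Math. Phys. **14**, 805 (1973).

[3] N. Sasa and J. Satsuma, J. Phys. Soc. Jpn. **60**, 409 (1991).

[4] V. M. Vyas, P. Patel, P. K. Panigrahi, C. N. Kumar and W. Greiner, Phys. Rev. A **78**, 021803(R) (2008); arXiv:nlin/0702017.

[5] Alka, A. Goyal, R. Gupta, C. N. Kumar and T. S. Raju, Phys. Rev. A **84**, 063830 (2011); H. Triki, A. Biswas, D. Milović and M. Belić, Opt. Commun. **366**, 362 (2016).

[6] M. Hayashi, Anal. PDE **14**, 909 (2021).

[7] M. Gedalin, T. C. Scott and Y. B. Band, Phys. Rev. Lett. **78**, 448 (1997); S. L. Palacios, A. Guinea, J. M. Fernández-Díaz and R. D. Crespo, Phys. Rev. E **60**, R45 (1999); D. E. Pelinovsky and J. Yang, Chaos **15**, 037115 (2005).

[8] Z. Li, L. Li, H. Tian and G. Zhou, Phys. Rev. Lett. **84**, 4096 (2000).

[9] P. K. A. Wai, H. H. Chen and Y. C. Lee, Phys. Rev. A **41**, 426 (1990).

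[10] D. C. Calvo and T. R. Akylas, Physica D **101**, 270 (1997); J. Yang and T. R. Akylas, arXiv:nlin/0303058.

[11] G. L. Alfimov, E. V. Medvedeva and D. E. Pelinovsky, Phys. Rev. Lett. **112**, 054103 (2014).

[12] I. Baldomá, M. Guardia and D. E. Pelinovsky, arXiv:2412.01563.

[13] A. Tovbis and D. Pelinovsky, Nonlinearity **19**, 2277 (2006); R. Barrio, V. Gelfreich, J. T. Lázaro and J. R. Pacha, arXiv:2611.18102.

[14] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, 1998), Ch. VI.
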